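\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\iu}{\sqrt{-1}\,}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Riesz-Raikov sums beyond expanding matrices]{The central limit theorem for Riesz-Raikov sums beyond expanding matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an invertible real matrix $A$ with no eigenvalue on the unit circle, we give a necessary and sufficient condition for $\sum f(A^kx)$ to obey the central limit theorem for all periodic $f$ in a class of Dini type. The condition holds when all eigenvalues lie outside the unit circle, as Fukuyama expected. It also holds for almost every $A$ with $|\det A|>1$, and it fails whenever $|\det A|<1$. We also classify the rational matrices, find the optimal regularity condition on $f$, and describe the functions of limiting variance zero.
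\end{abstract}

\maketitle

\section{Introduction}

The central limit theorem for the Riesz-Raikov sums $\sum f(\theta^kx)$ of a periodic function $f$ goes back to Fortet \cite{fortet} and Kac \cite{kac} for integers $\theta\ge2$. Real $\theta>1$ were treated by Petit \cite{petit} and Fukuyama \cite{F1}, and complex $\theta$ by Fukuyama and Kuri \cite{FK}. For a real $d\times d$ matrix $A$, the law of large numbers for
$$
S_Nf(x)=\sum_{k=1}^Nf(A^kx)\qquad(x\in\R^d)
$$
is due to Fan \cite{fan} and Lesigne \cite{lesigne}. Fukuyama \cite{F2} proved the central limit theorem when $A$ expands the Euclidean norm by a factor greater than one. He expected that it is enough for the eigenvalues to lie outside the unit circle, and he left open the description of the functions with limiting variance zero. We answer both questions, and we show that $A$ may even have contracting directions.

Points $x\in\R^d$ are column vectors and frequencies $\xi\in\widehat\R^d$ are row vectors. We write $\|\cdot\|$ for the maximum norm, $\|\cdot\|_2$ for the norm of $L^2[0,1)^d$, and $e(t)=\exp(2\pi\iu t)$. Periodic means $\Z^d$-periodic. Let $f$ be real, periodic, locally square integrable and of mean zero, and put
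$$
f_a(x)=\sum_{\xi\in\Z^d,\ \|\xi\|\le a}\widehat f(\xi)e(\xi x)\qquad(a\ge1).
$$
If $f=f_a$, we call $f$ a \emph{polynomial} of degree at most $a$. For $s\ge1/2$, let $\mathcal F_s$ be the Banach space of all $f$ as above with
\begin{equation}\label{class}
\|f\|_{(s)}=\|f\|_2+\sum_{m=1}^\infty m^{s-1}\|f-f_{2^m}\|_2<\infty .
\end{equation}
The hypothesis on $f$ in \cite{F2} is $f\in\mathcal F_1$. The largest of these classes is $\mathcal F_{1/2}$.

Write $\widehat\R^d=U\oplus V$, where $U$ and $V$ are the spectral subspaces of $\xi\mapsto\xi A$ for the eigenvalues of modulus $>1$ and $\le1$, respectively. For $\zeta\in\widehat\R^d$ put
$$
m_\zeta(x)=\lim_{N\to\infty}\frac1N\sum_{k=1}^Ne(\zeta A^kx)
$$
if the orbit $\{\zeta A^k\}_{k\ge0}$ is bounded (see Lemma \ref{lem:average}), and $m_\zeta=0$ otherwise. The limiting variance is
\begin{equation}\label{var}
\sigma^2(f;x)=\sum_{l\ge0}(2-\delta_{0,l})\sum_{\xi,\xi'\in\Z^d}\widehat f(\xi)\widehat f(\xi')\,m_{\xi+\xi'A^l}(x).
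\end{equation}
If $A$ has no eigenvalue of modulus one, it is the constant
\begin{equation}\label{varconst}
\sigma^2(f)=\sum_{l\ge0}(2-\delta_{0,l})\sum_{\xi,\xi'\in\Z^d}\widehat f(\xi)\widehat f(\xi')\,\mathbf 1(\xi+\xi'A^l\in V),
\end{equation}
which for $V=\{0\}$ is the variance of \cite{F2}.

Let $X_Nf$ be the polygonal path on $[0,1]$ with vertices $(n/N,S_nf/\sqrt N)$, $0\le n\le N$. We say that $f$ \emph{obeys the invariance principle} if \eqref{var} converges absolutely and, whenever $x$ has an absolutely continuous distribution on $\R^d$, the path $X_Nf$ converges in law in $C[0,1]$ to $\sigma(f;x)W$. Here $W$ is a standard Wiener process independent of $x$. When the variance is constant, this contains the central limit theorem on every set of finite positive measure. We also consider the convergence of moments,
\begin{equation}\label{moment}
\lim_{N\to\infty}\int_\Gamma\Bigl|\frac{S_Nf(x)}{\sqrt N}\Bigr|^rdx=E|W(1)|^r\int_\Gamma\sigma^r(f;x)\,dx
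\end{equation}
for all bounded measurable $\Gamma\subset\R^d$. Finally, put
$$
D_{k,l}=\#\{\xi\in\Z^d\mid\|\xi A^k\|\le1,\ \|\xi A^l\|\le1\},\qquad D_k=D_{k,k}.
$$

\begin{theorem}\label{thm:main}
Let $A$ be an invertible real matrix with no eigenvalue of modulus one, and let $s\ge1/2$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\sum_{k=1}^ND_k=O(N^{2s+1})$.
\item[(ii)] Every $f\in\mathcal F_s$ obeys the invariance principle, with the constant variance \eqref{varconst}, and satisfies \eqref{moment} for $r=1$.
\item[(iii)] For every $f\in\mathcal F_s$, the laws of $S_Nf/\sqrt N$ on $[0,1)^d$ are tight.
\end{enumerate}
Moreover, \eqref{moment} holds for $r=2$ and all $f\in\mathcal F_s$ under the stronger condition
\begin{equation}\label{count2}
\sum_{k=1}^N\sqrt{D_k}=O(N^{s+1/2}).
\end{equation}
\end{theorem}

The next two theorems allow eigenvalues of modulus one.

\begin{theorem}\label{thm:poly}
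Let $A$ be any real matrix. Every polynomial obeys the invariance principle and satisfies \eqref{moment} for all $r>0$ if and only if
\begin{equation}\label{pe}
V\cap\Z^d=\{0\}.
\end{equation}
Under \eqref{pe}, the limit law of $S_Nf/\sqrt N$ on $[0,1)^d$ is normal (possibly degenerate) for every polynomial $f$ if and only if the orbit of each vector $\xi+\xi'A^l$ $(\xi,\xi'\in\Z^d,\ l\ge0)$ is unbounded or tends to zero.
\end{theorem}

\begin{theorem}\label{thm:dio}
Let $A$ be a real matrix such that, for some $c,\tau>0$,
\begin{equation}\label{dio}
\dist(\xi,V)\ge c\|\xi\|^{-\tau}\qquad(\xi\in\Z^d\setminus\{0\}).
\end{equation}
\begin{enumerate}
\item[(a)] Let $A$ be invertible and $s\ge1/2$. Every $f\in\mathcal F_s$ obeys the invariance principle and satisfies \eqref{moment} for $r=1$ if and only if
\begin{equation}\label{count1}
\Sigma_N:=\sum_{k,l=1}^ND_{k,l}=O(N^{2s+1}).
\end{equation}
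Condition \eqref{count2} implies \eqref{count1}, and it gives \eqref{moment} for $r=2$ as well.
\item[(b)] With no further condition on $A$, every real continuous periodic $f$ of mean zero with $\sum_{\xi\ne0}|\widehat f(\xi)|\sqrt{\log(2\|\xi\|)}<\infty$ obeys the invariance principle and satisfies \eqref{moment} for $r=2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
In each of the following cases, every $f\in\mathcal F_{1/2}$ obeys the invariance principle and satisfies \eqref{moment} for $r=2$.
\begin{enumerate}
\item[(a)] All eigenvalues of $A$ have modulus greater than one.
\item[(b)] $A$ has rational entries, and each monic irreducible factor $\chi\in\Q[t]$ of its characteristic polynomial has $|\chi(0)|\ge1$ and has a root off the unit circle.
\item[(c)] $A=gBg^{-1}$, where $B$ is any real matrix with $|\det B|\ge1$ and spectral radius greater than one, and $g$ lies outside a null set depending on $B$.
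\item[(d)] $|\det A|>1$, and $A$ lies outside a certain set of Lebesgue measure zero.
\end{enumerate}
In cases {\rm(a)}, {\rm(b)} and {\rm(d)} the variance is the constant \eqref{varconst}.

Conversely, let $A$ be invertible. If $|\det A|<1$, or if $A$ is rational and violates {\rm(b)}, then each $\mathcal F_s$ contains an $f$ for which the laws of $S_Nf/\sqrt N$ on $[0,1)^d$ are not tight.
\end{corollary}

Case (a) contains the main theorem of \cite{F2} and the extension expected there. In general the eigenvalues alone do not decide the matter: the central limit theorem on $\mathcal F_1$ fails for $\operatorname{diag}(3,1/2)$ and holds for almost every conjugate of it.

The decay required in $\mathcal F_{1/2}$ cannot be weakened, even for $A=2I$.

\begin{theorem}\label{thm:sharp}
Let $A$ be an integer matrix with $\det A\ne0$ and no root of unity as an eigenvalue. If $\varepsilon_m\downarrow0$ and $\sum\varepsilon_m/\sqrt m=\infty$, then there is an $f$ with $\|f-f_{2^m}\|_2\le\varepsilon_m$ for all $m\ge1$ such that the laws of $S_Nf/\sqrt N$ on $[0,1)^d$ are not tight.
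\end{theorem}

To describe the degenerate case, let $\mathcal L_l$ be the set of $\xi\in\Z^d\setminus\{0\}$ for which $l$ is the least positive integer with $\xi A^l\in\Z^d$.

\begin{theorem}\label{thm:zero}
Let $A$ be as in Corollary \ref{cor} {\rm(a)} or {\rm(b)}, and let $f\in\mathcal F_1$. Then $\sigma^2(f)=0$ if and only if
\begin{equation}\label{cob}
f(x)=\sum_{l=1}^\infty\bigl(g_l(A^lx)-g_l(x)\bigr)\quad\text{in }L^2[0,1)^d
\end{equation}
for some real periodic $g_l$ with spectrum in $\mathcal L_l$ and $\sum\|g_l\|_2^2<\infty$.

Infinitely many terms may be needed. There are a $2\times2$ matrix which expands the Euclidean norm, and a real analytic $f$ with $\sigma^2(f)=0$, such that $f$ is not a finite sum of the form \eqref{cob} for any locally square integrable periodic functions $g_l$.
\end{theorem}

Much was known for integer matrices, where the sequence $f(A^kx)$ is stationary. See Leonov \cite{leonov} and Le Borgne \cite{leborgne}, and L\"obbe \cite{lobbe} for lacunary sequences of integer matrices. For ergodic automorphisms of the torus, Dedecker, Merlev\`ede and P\`ene \cite{DMP} proved the weak and also the almost sure invariance principle when $\|f-f_{2^m}\|_2=O(m^{-\alpha})$ with $\alpha>1/2$. The class $\mathcal F_{1/2}$ is a Fourier counterpart of the condition of Maxwell and Woodroofe \cite{MW}. Peligrad and Utev \cite{PU} proved the invariance principle for stationary sequences under that condition and showed it to be optimal, and Theorem \ref{thm:sharp} is an analogue of the latter result. Our main concern is with non-integer matrices, for which stationarity is lost. Counts such as $D_k$ occur in wavelet theory, where Bownik and Lemvig \cite{BL} bounded them for almost every lattice when $|\det A|>1$.

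A non-constant variance does occur. The matrix $A=\bigl(\begin{smallmatrix}2&0\\ \sqrt2&1\end{smallmatrix}\bigr)$ satisfies \eqref{pe}, and for $\xi=(0,1)$ it fixes the non-zero vector $\xi A-2\xi$. Here $\xi A^kx=\sqrt2(2^k-1)x_1+x_2$, so we meet the example of Erd\H os and Fortet. Conze and Le Borgne \cite{CL} study that example and related mixtures of normal laws.

Three points are left open. When $A$ has an eigenvalue of modulus one and \eqref{dio} fails, our limit theorem covers only polynomials. When \eqref{pe} fails, high moments diverge, but we do not in general exclude convergence in law; for unipotent $A$ this is a question on the distribution of Weyl sums. Lastly, we do not determine the exact condition for \eqref{moment} with $r=2$.

From \cite{F2} we borrow a weight with compactly supported Fourier transform. We replace the martingale approximation used there by the product method of Salem and Zygmund \cite{SZ} and McLeish \cite{mcleish}. For a polynomial of degree $a$, the terms with $k$ beyond a multiple of $\log a$ are controlled by a maximal inequality of Littlewood-Paley type. The earlier terms are controlled by counting lattice points.

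\section{The expanding part and related estimates}

The letters $C$ and $c$ denote positive constants which depend only on $A$ and $s$, unless we say otherwise.

Let $\xi^u$ be the projection of $\xi$ to $U$ along $V$. The matrix $A$ is invertible on $U$, and $\xi^uA^{-k}$ refers to this inverse. Fix $q>1$ smaller than the modulus of every eigenvalue on $U$, and put
$$
p(\xi)=c\sup_{k\ge0}q^k\|\xi^uA^{-k}\|,
$$
with $c$ so small that $p(\xi)\le\|\xi\|$. This is a seminorm with kernel $V$, so it is comparable to $\dist(\xi,V)$ and to $\|\xi^u\|$. By its definition,
\begin{equation}\label{expand}
p(\xi A^k)\ge q^kp(\xi),\qquad p(\xi^uA^{-k})\le q^{-k}p(\xi)\qquad(k\ge0).
\end{equation}
Under \eqref{pe}, let $M_a$ be the least positive integer $M$ such that
\begin{equation}\label{defM}
q^Mp(\xi)\ge8a\qquad(\xi\in\Z^d,\ 0<\|\xi\|\le2a).
\end{equation}
Then $q^{M_a}\ge8$. Under \eqref{dio} we have
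\begin{equation}\label{Mlog}
M_a\le C\log(2a).
\end{equation}

Fix an even Schwartz function $\phi>0$ with $\int\phi^2=1$ whose Fourier transform is non-negative and supported in $\{\|\eta\|\le1/(12d)\}$. To obtain one, take a non-zero function whose Fourier transform is smooth, even, non-negative and of small support, square it, and convolve with a Gaussian. Put $\rho=\phi^2$ and $d\mu=\rho\,dx$. The probability measure $\mu$ is equivalent to Lebesgue measure, and $\rho$ is bounded below on bounded sets. The function $\widehat\rho(\eta)=\int e(\eta x)\,d\mu$ is even and continuous, and
\begin{equation}\label{rho}
0\le\widehat\rho\le\widehat\rho(0)=1,\qquad\widehat\rho(\eta)=0\quad\text{if }\|\eta\|\ge1/(6d).
\end{equation}

\begin{lemma}\label{lem:gap}
Assume \eqref{pe}. Let $f$ be a polynomial of degree at most $a$, and let $M=M_a$.
\begin{enumerate}
\item[(a)] $\|f\circ A^k\|_{L^2(\mu)}=\|f\|_2$ for $k\ge M$.
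\item[(b)] If $k_1\ge M$ and $k_{j+1}-k_j\ge M$ for $1\le j<n$, then every frequency of $\prod_{j=1}^nf(A^{k_j}x)$ has norm at least $q^{k_n-M}$. In particular, the product has $\mu$-integral zero.
\item[(c)] If $\xi,\xi'$ are non-zero integer vectors of norm at most $a$, and $\xi+\xi'A^l\in V$ with $l\ge0$, then $l<M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Distinct frequencies $\xi,\xi'$ of $f$ satisfy $\|(\xi-\xi')A^k\|\ge8a$ for $k\ge M$, so (a) follows from \eqref{rho}. For (b), let $\eta=\sum\xi_jA^{k_j}$ and $k=k_n-M$. Then \eqref{expand} and \eqref{defM} give
$$
\|\eta\|\ge q^kp\Bigl(\xi_n^uA^M+\sum_{j<n}\xi_j^uA^{k_j-k}\Bigr)\ge q^k\Bigl(8a-a\sum_{i\ge0}8^{-i}\Bigr)\ge q^k.
$$
For (c), note that $p(\xi'A^l)\ge8a>p(\xi)$ when $l\ge M$.
\end{proof}

The next lemma is an elementary mean version of the convergence studied in \cite{lesigne}.

\begin{lemma}\label{lem:average}
Let $A$ be any real matrix, $\zeta\in\widehat\R^d$, and $L$ a positive integer. The averages $n^{-1}\sum_{i=0}^{n-1}e(\zeta A^{iL}x)$ converge in $L^2(\mu)$ to a function $m_\zeta^L$. If the orbit of $\zeta$ is unbounded, then $m^L_\zeta=0$. If it is bounded, the averages converge at every point, and $m_\zeta^L$ is the Fourier transform of a compactly supported probability measure. This measure is the unit mass at $0$ if $\zeta A^k\to0$, and has no mass at $0$ otherwise. In all cases
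\begin{equation}\label{residue}
\sum_{k=1}^Lm^L_{\zeta A^k}=Lm_\zeta .
\end{equation}
\end{lemma}

\begin{proof}
The squared $L^2(\mu)$ norm of the average is
\begin{equation}\label{sq}
n^{-2}\sum_{0\le i,j<n}\widehat\rho(\zeta A^{iL}-\zeta A^{jL}).
\end{equation}
If $\zeta\notin V$, then $p(\zeta A^{iL}-\zeta A^{jL})\ge(1-q^{-1})q^ip(\zeta)$ for $i>j$. Only finitely many pairs $i\ne j$ contribute to \eqref{sq}, which therefore tends to zero. The case $\zeta A^k\to0$ is clear.

In the remaining case the Jordan decomposition gives an integer $r\ge0$ with
$$
\zeta A^k=k^r(\eta_k+o(1)),\qquad\eta_k=\sum_\lambda\lambda^k\omega_\lambda .
$$
The sum is non-empty, and the $\omega_\lambda$ are complex eigenvectors for distinct eigenvalues $\lambda$ of modulus one. As they are linearly independent, there is a norm $|\cdot|$ in which $|\eta_k|$ is a constant $\gamma>0$.

If $r\ge1$, the orbit is unbounded. For fixed $\varepsilon>0$, and $\varepsilon n\le j$, $j+\varepsilon n\le i<n$, we have
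$$
|\zeta A^{iL}|-|\zeta A^{jL}|\ge\gamma(\varepsilon Ln)^r-o(n^r)\to\infty .
$$
So the upper limit of \eqref{sq} is $O(\varepsilon)$, and hence is zero.

If $r=0$, the orbit is bounded. The sequence $((\lambda^{iL})_\lambda)_{i\ge0}$ is equidistributed in the compact group it generates. Thus $\zeta A^{iL}$ has a limit distribution carried by $\{|\eta|=\gamma\}$, as required.

Splitting $\{1,\dots,nL\}$ into residue classes gives \eqref{residue}.
\end{proof}

We also need three standard facts on lattice points.

\begin{lemma}\label{lem:lattice}
Let $K$ be the closed unit ball of a norm $|\cdot|$ on $\widehat\R^d$, and put $n(t)=\#(\Z^d\cap tK)$. Then
\begin{enumerate}
\item[(a)] $n(t')\le(1+4t'/t)^dn(t)$ for $t,t'>0$;
\item[(b)] $n(t)\le1+C_T\,t\,n(1)$ for $0<t\le T$, where $C_T$ depends only on $T$ and $d$;
\item[(c)] $n(1)\ge2^{-d}\Leb(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking differences shows that a translate of $(t/2)K$ contains at most $n(t)$ integer points. At most $(1+4t'/t)^d$ such translates are needed to cover $t'K$, which gives (a). Averaging over the translates of $K/2$ gives (c).

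By (a), it is enough to prove (b) when $t\le1/4$ and $n(t)>1$. A non-zero integer vector in $tK$ has a multiple $w$ with $2t<|w|\le3t$. The sets $(\Z^d\cap tK)+jw$, $0\le j\le1/(4t)$, are disjoint subsets of $K$. Hence $n(t)\le4t\,n(1)$.
\end{proof}

\section{Moment estimates}

\begin{lemma}\label{lem:moment}
Assume \eqref{pe}. For every polynomial $f$ and $1\le r<\infty$ there is a constant $C_{f,r}$ such that
$$
\Bigl\|\sum_{k\ge1}b_k\,f\circ A^k\Bigr\|_{L^r(\mu)}\le C_{f,r}\Bigl(\sum b_k^2\Bigr)^{1/2}
$$
for all finite real sequences $\{b_k\}$.
\end{lemma}

\begin{proof}
We may assume $|f|\le1$. Let $M$ be as in Lemma \ref{lem:gap}, and let $k$ run through the integers $k\ge M$ in one residue class modulo $M$. Convexity gives $\exp(by)\le\cosh b+y\sinh b$ for $|y|\le1$. By Lemma \ref{lem:gap}~(b),
$$
\int\exp\Bigl(t\sum b_k\,f\circ A^k\Bigr)d\mu\le\prod\cosh(tb_k)\le\exp\Bigl(\frac{t^2}2\sum b_k^2\Bigr)\qquad(t\in\R).
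$$
This proves the estimate for one class. Now add the $M$ classes and the terms with $k<M$.
\end{proof}

The following inequality involves only the $L^2$ norm of $f$, and keeps track of the degree.

\begin{lemma}\label{lem:max}
Assume \eqref{pe}. If $f$ is a polynomial of degree at most $a$ and $N>M=M_a$, then
$$
\Bigl\|\max_{M<n\le N}|S_nf-S_Mf|\,\Bigr\|_{L^2(\mu)}\le C\sqrt{NM}\,\|f\|_2 .
$$
\end{lemma}

\begin{proof}
For $1\le i\le N/M$ put
$$
T_i=\sum_{k=iM+1}^{(i+1)M}f\circ A^k,\qquad T_i^*=\sum_{k=iM+1}^{(i+1)M}|f\circ A^k|.
$$
Lemma \ref{lem:gap}~(a) gives
\begin{equation}\label{blocks}
\int\max_i(T_i^*)^2\,d\mu\le\sum_i\int(T_i^*)^2\,d\mu\le NM\|f\|_2^2 .
\end{equation}
This disposes of incomplete blocks. It remains to bound the maximal partial sum of the $T_i$, where $i$ runs through the set $I$ of indices of one parity.

Put $G=\phi\sum_{i\in I}T_i$. A point $\eta$ in the spectrum of $\phi T_j$ has the form $\xi A^k+\omega$, where $\xi\in\Z^d$, $0<\|\xi\|\le a$, $jM<k\le(j+1)M$ and $\|\omega\|\le1$. By \eqref{expand} and \eqref{defM},
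\begin{equation}\label{separate}
p(\eta^uA^{-(i+1)M})\le2a\quad(j\le i),\qquad p(\eta^uA^{-(i+1)M})\ge7a\quad(j\ge i+2).
\end{equation}
So the $\phi T_i$, $i\in I$, are orthogonal in $L^2(\R^d)$, and \eqref{blocks} gives $\|G\|_{L^2(\R^d)}^2\le NM\|f\|_2^2$.

Let $Y\subset\R^d$ be the annihilator of $V$. It is the dual space of $U$, and $A$ maps it bijectively onto itself. By \eqref{expand}, the symmetric convex body
$$
K=\{y\in Y\mid|\eta y|\le p(\eta)\text{ for all }\eta\}
$$
satisfies $A^{-1}K\subset K$, the inverse being taken on $Y$. Choose a Schwartz function $\psi$ on $Y$ such that $\int_Y\psi(y)e(\eta y)\,dy$ equals $1$ for $p(\eta)\le2$ and $0$ for $p(\eta)\ge7$. By \eqref{separate} and Fourier inversion,
\begin{equation}\label{partial}
\phi(x)\sum_{j\in I,\ j\le i}T_j(x)=\int_Y\psi(y)\,G(x+a^{-1}A^{-(i+1)M}y)\,dy\qquad(i\in I).
\end{equation}
Since $\psi$ decreases rapidly, $|\psi|\le C\sum_{h\ge0}2^{-h}\mathbf 1_{2^hK}/\operatorname{vol}_Y(2^hK)$. The modulus of \eqref{partial} is therefore at most $C\sum_h2^{-h}\mathcal M_hG(x)$. Here $\mathcal M_hG(x)$ is the supremum over $n\ge0$ of the averages of $|G|$ on the sets $x+2^ha^{-1}A^{-n}K$.

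For fixed $h$ and $a$, the bodies $2^ha^{-1}A^{-n}K$ are symmetric, convex and nested. Vitali's covering argument shows that $\mathcal M_h$ is of weak type $(1,1)$ on each coset of $Y$, with constant $3^{\dim Y}$. By Marcinkiewicz interpolation and Fubini's theorem, its norm on $L^2(\R^d)$ is bounded in terms of $d$ alone. Summing over $h$ and recalling that $\phi^2=\rho$ completes the proof.
\end{proof}

For the initial terms, let $A$ be invertible and put
$$
\rho_k(z)=\sum_{\xi\in\Z^d}\widehat\rho(\xi A^k)e(\xi z),\qquad Q_N=\sum_{k=1}^N\rho_k .
$$
These sums are finite. Comparing Fourier coefficients shows that $\rho_k$ is the density of $A^kx$ modulo $\Z^d$ under $\mu$. In particular $0\le\rho_k\le D_k$, and $\rho_0=1$.

\begin{lemma}\label{lem:initial}
If $A$ is invertible, then $c\,\Sigma_N\le\|Q_N\|_2^2\le\Sigma_N$. For every periodic $f$,
$$
\bigl\|S_N|f|\bigr\|_{L^1(\mu)}\le\Sigma_N^{1/2}\|f\|_2,\qquad
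\bigl\|S_N|f|\bigr\|_{L^2(\mu)}\le\sum_{k=1}^N\sqrt{D_k}\,\|f\|_2 .
$$
Moreover, $F_N=Q_N-N$ is a polynomial with $\|F_N\|_{(s)}\le CN^s\|Q_N\|_2$.
\end{lemma}

\begin{proof}
We have $\|Q_N\|_2^2=\sum_{k,l}\sum_\xi\widehat\rho(\xi A^k)\widehat\rho(\xi A^l)$. The inner sum is at most $D_{k,l}$ by \eqref{rho}. Since $\widehat\rho\ge1/2$ near $0$, it is at least $cD_{k,l}$ by Lemma \ref{lem:lattice}~(a). The next two bounds follow from
$$
\int S_N|f|\,d\mu=\int_{[0,1)^d}|f|Q_N\,dz,\qquad\int|f\circ A^k|^2d\mu=\int_{[0,1)^d}|f|^2\rho_k\,dz.
$$
Finally, $F_N$ is real, has mean zero, and has degree at most $2^{CN}$. So only $m\le CN$ contribute to \eqref{class}.
\end{proof}

\section{Product approximation}

\begin{proposition}\label{prop}
Assume \eqref{pe}. Let $f$ be a polynomial, let $\theta$ be a real step function on $[0,1]$, and put
$$
Z_N=\frac1{\sqrt N}\sum_{k=1}^N\theta(k/N)\,f\circ A^k,\qquad\Theta=\int_0^1\theta^2(t)\,dt.
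$$
Then $\sigma^2(f;\cdot)\ge0$, and for every $g\in L^1(\R^d)$,
$$
\lim_{N\to\infty}\int g\exp(\iu Z_N)\,dx=\int g\exp\bigl(-\tfrac12\Theta\sigma^2(f;x)\bigr)\,dx .
$$
\end{proposition}

\begin{proof}
In this proof constants may depend on $f$ and $\theta$. Let $M$ be as in Lemma \ref{lem:gap}, and fix an integer $L>2M$. Put
$$
T_i=\sum_{k=iL+M+1}^{(i+1)L}f\circ A^k,\qquad Y_i=\frac{\theta(iL/N)T_i}{\sqrt N}\qquad(0\le i<\lfloor N/L\rfloor).
$$
The difference $Z_N-\sum Y_i$ is a combination of at most $NM/L+O(L)$ functions $f\circ A^k$, with coefficients $O(N^{-1/2})$. By Lemma \ref{lem:moment},
\begin{equation}\label{gaps}
\limsup_{N\to\infty}\Bigl\|Z_N-\sum Y_i\Bigr\|_{L^2(\mu)}\le CL^{-1/2}.
\end{equation}

Expanding the square and applying Lemma \ref{lem:average}, we find that $(nL)^{-1}\sum_{i<n}T_i^2$ converges in $L^2(\mu)$ to the continuous function
$$
v_L=\sum_{l\ge0}(2-\delta_{0,l})\sum_{\xi,\xi'}\widehat f(\xi)\widehat f(\xi')\,\frac1L\sum_{k=M+1}^{L-l}m^L_{(\xi+\xi'A^l)A^k}.
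$$
In particular $v_L\ge0$. By Lemma \ref{lem:gap}~(c), only $l<M$ contribute. So \eqref{residue} gives
\begin{equation}\label{vL}
\sup_x|v_L(x)-\sigma^2(f;x)|\le C/L,
\end{equation}
and $\sigma^2(f;\cdot)\ge0$ follows. Since $\theta$ is a step function, we also have $\sum Y_i^2\to\Theta v_L$ in $L^2(\mu)$.

For fixed $L$ we have $\max|Y_i|=O(N^{-1/2})$ and $\sum Y_i^2=O(1)$, uniformly in $x$. Hence the products $\Pi_N=\prod(1+\iu Y_i)$ are uniformly bounded. The expansion
$$
\exp(\iu y)=(1+\iu y)\exp\bigl(-y^2/2+O(|y|^3)\bigr)
$$
shows that
\begin{equation}\label{product}
\exp\Bigl(\iu\sum Y_i\Bigr)-\Pi_N\exp(-\Theta v_L/2)\to0
\end{equation}
boundedly and in $\mu$-measure.

We claim that $\int g\Pi_N\,dx\to\int g\,dx$ for every $g\in L^1(\R^d)$. By density we may assume that $\widehat g$ has compact support. Expand $\Pi_N$. By Lemma \ref{lem:gap}~(b), every frequency of a term containing the factor $Y_i$ has norm at least $q^{iL}$. So there is an $i_0$, independent of $N$, such that for large $N$
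$$
\int g\Pi_N\,dx=\int g\prod_{i<i_0}(1+\iu Y_i)\,dx .
$$
The right side tends to $\int g\,dx$, which proves the claim.

Apply the claim to $g\exp(-\Theta v_L/2)$ and use \eqref{product}. This gives
$$
\int g\exp\Bigl(\iu\sum Y_i\Bigr)dx\to\int g\exp(-\Theta v_L/2)\,dx .
$$
The finite measure $|g|\,dx$ is absolutely continuous with respect to $\mu$. So \eqref{gaps} and \eqref{vL} allow us to let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Assume \eqref{pe}. Proposition \ref{prop} gives the convergence of the finite-dimensional distributions of $X_Nf$ under every absolutely continuous probability measure. Lemma \ref{lem:moment} gives
$$
\int|X_Nf(t)-X_Nf(t')|^4\,d\mu\le C_{f,4}^4|t-t'|^2 .
$$
By Kolmogorov's criterion, the laws of $X_Nf$ are tight under $\mu$. They are then tight under every probability measure absolutely continuous with respect to $\mu$. This proves the invariance principle. Lemma \ref{lem:moment} also gives the uniform integrability needed for \eqref{moment}.

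If $V$ contains an integer vector $\xi\ne0$, then $\|\xi A^k\|=O(k^d)$. For $f(x)=\cos(2\pi\xi x)$ we have $S_Nf\ge N/2$ on a cube $[0,c_\xi N^{-d}]^d$. So the moments of $S_Nf/\sqrt N$ of order $r>2d^2$ on $[0,1)^d$ are unbounded.

For the last assertion, assume \eqref{pe} again. If each orbit in question is unbounded or tends to zero, then \eqref{var} is constant. Otherwise let $\xi+\xi'A^l$ be an exception. By \eqref{pe}, both $\xi$ and $\xi'$ are non-zero. Put $f(x)=\cos(2\pi\xi x)+\cos(2\pi\xi'x)$. Its Fourier coefficients are non-negative. By Lemma \ref{lem:average}, $\sigma^2(f;\cdot)$ is the Fourier transform of a compactly supported positive measure which is not concentrated at $0$. It is therefore real analytic and non-constant. The limit law has mean zero and fourth moment
$$
3\int_{[0,1)^d}\sigma^4(f;x)\,dx>3\Bigl(\int_{[0,1)^d}\sigma^2(f;x)\,dx\Bigr)^2,
$$
so it is not normal.
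\end{proof}

\section{Variance control}

In this section we assume \eqref{dio}, which implies \eqref{pe}. Put $a_j=2^{2^j}$, and write $f=\sum_{j\ge0}f^{(j)}$ with $f^{(0)}=f_{a_0}$ and $f^{(j)}=f_{a_j}-f_{a_{j-1}}$. Since $\|f^{(j)}\|_2\le\|f-f_{2^m}\|_2$ for $2^{j-2}<m\le2^{j-1}$, we have
\begin{equation}\label{decomp}
\sum_{j\ge0}2^{js}\|f^{(j)}\|_2\le C\|f\|_{(s)} .
\end{equation}
By \eqref{Mlog}, $M_{a_j}\le C2^j$.

Call $\xi,\xi'\in\Z^d\setminus\{0\}$ equivalent if $\xi^u=(\xi')^uA^l$ for some $l\in\Z$. The exponent $l$ is unique by \eqref{expand}, and $l=0$ forces $\xi=\xi'$ by \eqref{pe}. By Lemma \ref{lem:gap}~(c), an equivalence class $\mathcal O$ has at most $M_a$ elements of norm at most $a$. Put
$$
[f]=\Bigl(\sum_{\mathcal O}\Bigl(\sum_{\xi\in\mathcal O}|\widehat f(\xi)|\Bigr)^2\Bigr)^{1/2}.
$$
By the Cauchy-Schwarz inequality, $[f]\le\sqrt{M_a}\,\|f\|_2$ for polynomials of degree at most $a$. The triangle inequality and \eqref{decomp} then give $[f]\le C\|f\|_{(1/2)}$. Clearly also $[f]\le\sum|\widehat f(\xi)|$.

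In a non-zero term of \eqref{var}, $-\xi$ and $\xi'$ are equivalent, with exponent $l$. So \eqref{var} is majorized term by term by a numerical series with sum $[f]^2$. If $[f]<\infty$, it converges absolutely, and
\begin{equation}\label{varconv}
\sup_x|\sigma^2(f_a;x)-\sigma^2(f;x)|\to0\qquad(a\to\infty).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:dio}]
Condition \eqref{count2} implies \eqref{count1} because $D_{k,l}\le\sqrt{D_kD_l}$. Let $r=1$ under \eqref{count1}, and $r=2$ under \eqref{count2}. Write $S_N^*f=\max_{n\le N}|S_nf|$.

Let $f$ be a polynomial of degree at most $a$. Apply Lemma \ref{lem:initial} to the first $\min(N,M_a)$ terms and Lemma \ref{lem:max} to the rest. Since $s\ge1/2$, we obtain
$$
\|S_N^*f\|_{L^r(\mu)}\le C\bigl(\min(N,M_a)^{s+1/2}+\sqrt{NM_a}\,\bigr)\|f\|_2\le C\sqrt N\,M_a^s\|f\|_2 .
$$
For $f\in\mathcal F_s$ we apply this to each $f^{(j)}$. Each $S_n$ is continuous from $L^2[0,1)^d$ to $L^2(\mu)$ by Lemma \ref{lem:initial}, so we may sum over $j$. By \eqref{decomp},
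\begin{equation}\label{tail}
\sup_NN^{-1/2}\|S_N^*(f-f_{a_J})\|_{L^r(\mu)}\to0\qquad(J\to\infty).
\end{equation}
Thus $\sup_t|X_Nf(t)-X_Nf_{a_J}(t)|$ tends to zero in probability, uniformly in $N$, under every absolutely continuous probability measure. The invariance principle for $f$ follows from Theorem \ref{thm:poly} and \eqref{varconv} by the usual approximation theorem \cite[Theorem 3.2]{billingsley}. The triangle inequality in $L^r(\Gamma)$ gives \eqref{moment}. This proves the sufficiency in (a).

For (b), consider one term $\operatorname{Re}(\widehat f(\xi)e(\xi x))$ and put $M=M_{\|\xi\|}$. The first $\min(N,M)$ summands contribute at most $\sqrt{NM}\,|\widehat f(\xi)|$, and Lemma \ref{lem:max} bounds the rest by a constant times the same quantity. Summing over $\|\xi\|>a_J$ gives \eqref{tail} with $r=2$. We conclude as before.

It remains to prove the necessity in (a). Choose a bounded $h\ge0$ of compact support with $\widehat h\ge\widehat\rho$. A multiple of the autocorrelation of the indicator of a small cube will do. If \eqref{moment} holds for $r=1$ on all of $\mathcal F_s$, the uniform boundedness principle gives
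$$
\int h\,|S_Nf|\,dx\le C\sqrt N\,\|f\|_{(s)}\qquad(f\in\mathcal F_s).
$$
On the other hand,
$$
\int h\,S_NQ_N\,dx=\sum_{k,l=1}^N\sum_{\xi\in\Z^d}\widehat\rho(\xi A^l)\widehat h(\xi A^k)\ge\|Q_N\|_2^2 .
$$
Taking $f=F_N$ and using Lemma \ref{lem:initial}, we get $\|Q_N\|_2^2\le CN^2+CN^{s+1/2}\|Q_N\|_2$. Hence $\|Q_N\|_2=O(N^{s+1/2})$, which is \eqref{count1} by the same lemma.
\end{proof}

\section{Lattice point counting}

\begin{lemma}\label{lem:necessary}
Let $A$ be any invertible real matrix with property {\rm(iii)} of Theorem \ref{thm:main}. Then
\begin{equation}\label{nec}
\sum_{k=1}^ND_k\le C\bigl(N^2+N^{s+1/2}\,\Sigma_N^{1/2}\bigr).
\end{equation}
In particular, $D_k$ grows at most polynomially.
\end{lemma}

\begin{proof}
The maps $f\mapsto S_Nf/\sqrt N$ are continuous from $\mathcal F_s$ to the space of measurable functions on $[0,1)^d$, with the topology of convergence in measure. Property (iii) says that they are pointwise bounded. By the Banach-Steinhaus theorem \cite[Theorem 2.6]{rudin} they are equicontinuous. So there is a $C$ with
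\begin{equation}\label{weak}
\Leb\{x\in[0,1)^d\mid|S_Nf(x)|>C\sqrt N\,\|f\|_{(s)}\}\le1/2
\end{equation}
for all $N$ and all $f\in\mathcal F_s$.

Let $x\in[0,1)^d$. If $\widehat\rho(\xi A^k)\ne0$, then $|\xi A^kx|\le1/6$ by \eqref{rho}. Therefore
$$
\rho_k(A^kx)=\sum_\xi\widehat\rho(\xi A^k)\cos(2\pi\xi A^kx)\ge\frac12\sum_\xi\widehat\rho(\xi A^k)\ge cD_k,
$$
where the last step uses Lemma \ref{lem:lattice}~(a). All the $\rho_l$ are non-negative, so
$$
S_NF_N(x)\ge c\sum_{k=1}^ND_k-N^2\qquad\text{for every }x\in[0,1)^d .
$$
Together with \eqref{weak} and Lemma \ref{lem:initial}, this gives \eqref{nec}. The last assertion follows because $\Sigma_N\le N\sum_{k\le N}D_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There is a $\kappa\in(0,1)$ such that
$$
\|(\xi-\xi^u)A^j\|+\|\xi^uA^{-j}\|\le C\kappa^j\|\xi\|\qquad(j\ge0).
$$
Let $k\le l$ and $j=\lfloor(l-k)/2\rfloor$. If $\|\xi A^k\|\le1$ and $\|\xi A^l\|\le1$, then $\|\xi A^{k+j}\|\le C\kappa^j$. Indeed, the first bound controls the component in $V$, and the second the component in $U$. Lemma \ref{lem:lattice}~(b) now gives $D_{k,l}\le1+C\kappa^jD_{k+j}$. Summing over $k$ and $l$, we obtain
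\begin{equation}\label{diag}
\Sigma_N\le N^2+C\sum_{k=1}^ND_k .
\end{equation}

Assume (i). Then \eqref{diag} gives \eqref{count1}, and we check \eqref{dio}. For an integer vector $\xi\ne0$, counting its multiples gives $D_k\ge1/\|\xi A^k\|$. Hence
$$
ck^{-2s-1}\le\|\xi A^k\|\le C\kappa^k\|\xi\|+C^k\|\xi^u\|\qquad(k\ge1).
$$
Take $k=\lceil C'\log(2\|\xi\|)\rceil$, with $C'$ so large that, for every $\xi$, the first term on the right is at most half of the left side. This gives $\|\xi^u\|\ge c\|\xi\|^{-\tau}$ for some $\tau$, which is \eqref{dio}. Theorem \ref{thm:dio} now yields (ii). It also yields the assertion for $r=2$, since \eqref{count2} implies (i).

Clearly (ii) implies (iii). Finally, assume (iii) and put $B_N=\sum_{k\le N}D_k$. By \eqref{nec} and \eqref{diag},
$$
B_N\le C\bigl(N^{s+3/2}+N^{s+1/2}\sqrt{B_N}\,\bigr).
$$
Since $s+3/2\le2s+1$, this implies (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
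In each case we verify \eqref{dio} and $\sum_{k\le N}D_k=O(N)$. Then \eqref{count2} holds with $s=1/2$, and Theorem \ref{thm:dio} applies.

(a) Here $V=\{0\}$, and $D_k=1$ for large $k$.

(b) We use a norm argument, as in Katznelson's lemma \cite{katznelson}. Take a maximal chain of $A$-invariant subspaces $\{0\}=H_0\subset\dots\subset H_m=\Q^d$. Each quotient $H_j/H_{j-1}$ can be identified with a number field $\Q(\alpha)$, on which $A$ acts as multiplication by a root $\alpha$ of one of the factors $\chi$. We scale the identification so that $H_j\cap\Z^d$ is mapped to algebraic integers.

The embeddings of $\Q(\alpha)$ in the complex numbers give $\R$-linear complex valued forms $\ell_1,\dots,\ell_n$ on the real span of $H_j$. They satisfy $\ell_i(\xi A)=\alpha_i\ell_i(\xi)$, where the $\alpha_i$ are the roots of $\chi$. For an integer vector $\xi\in H_j\setminus H_{j-1}$,
\begin{equation}\label{norm}
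\prod_{i=1}^n|\ell_i(\xi A^k)|=|\chi(0)|^k\prod_{i=1}^n|\ell_i(\xi)|\ge1\qquad(k\ge0).
\end{equation}
Thus $\|\xi A^k\|\ge c$ for all integer vectors $\xi\ne0$, and $D_k$ is bounded by Lemma \ref{lem:lattice}~(a).

By the hypothesis on $\chi$, some root, say $\alpha_1$, has modulus greater than one. So $\ell_1$ vanishes on the vectors of $V$ in its domain. That domain is invariant under $\xi\mapsto\xi^u$, which is a polynomial in $A$. Hence $\ell_1(\xi)=\ell_1(\xi^u)$, and \eqref{norm} with $k=0$ gives $1\le C\|\xi^u\|\,\|\xi\|^{n-1}$. This proves \eqref{dio}. The rational vector $\xi+\xi'A^l$ can then lie in $V$ only if it is zero, so the variance is \eqref{varconst}.

(c) The case $d=1$ falls under (a), so let $d\ge2$. Fix a column vector $y\ne0$ which annihilates the space $V$ of $B$. Then $gy$ annihilates the space $V$ of $A$. By the Borel-Cantelli lemma, for almost every $g$ there is a $c_g>0$ with $|\xi gy|\ge c_g\|\xi\|^{-d}$ for all integer vectors $\xi\ne0$. This gives \eqref{dio}.

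Next, normalize $|\det g|=1$ and put $B_1=|\det B|^{-1/d}B$. For a lattice $\Lambda$ of covolume one, let $\nu(\Lambda)$ be the number of its points of norm at most one. Since $|\det B|\ge1$, Lemma \ref{lem:lattice}~(a) gives $D_k\le C_g\,\nu(\Z^dgB_1^k)$. By Siegel's mean value theorem \cite{siegel}, $\nu$ has integral $1+2^d$ with respect to the invariant probability measure on the space of these lattices. This measure is preserved by $\Lambda\mapsto\Lambda B_1$. Birkhoff's ergodic theorem gives $\sum_{k\le N}D_k=O(N)$ for almost every $g$.

(d) Let $\mathcal N$ be the Borel set of matrices with $|\det A|>1$ for which one of the two conditions fails. By the proof of (c) and Fubini's theorem, $g^{-1}\mathcal Ng$ is a null set for almost every $g$. Hence $\mathcal N$ is a null set. So is the set of matrices with an eigenvalue of modulus one.

For the converse, first let $|\det A|<1$. Lemma \ref{lem:lattice}~(c) gives $D_k\ge|\det A|^{-k}$, and Lemma \ref{lem:necessary} applies. Next let $A$ be rational, with a factor $\chi$ violating (b). A non-zero integer vector $\xi$ with $\xi\chi(A)=0$ generates an invariant rational subspace $H$ with characteristic polynomial $\chi$. If $|\chi(0)|<1$, we apply Lemma \ref{lem:lattice}~(c) to the lattice $H\cap\Z^d$ in its real span. This gives $D_k\ge c|\chi(0)|^{-k}$, and we conclude as before. Otherwise all roots of $\chi$ lie on the unit circle. They are simple, so the orbit of $\xi$ is bounded. For $f(x)=\cos(2\pi\xi x)$ we then have $S_Nf\ge N/2$ on a fixed neighbourhood of $0$.
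\end{proof}

\section{Regularity and vanishing variance}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Kronecker's theorem, $A$ satisfies Corollary \ref{cor}~(b), and hence \eqref{pe}. Let $\xi=(1,0,\dots,0)$, and choose an integer $K\ge1$ with $\|\xi A^n\|\le2^{Kn}$ for all $n\ge1$. The vectors $\pm\xi A^n$ are distinct by \eqref{expand}. For $j\ge0$ put
$$
\beta_j=\varepsilon_{K2^{j+1}},\qquad\gamma_j=(\beta_j^2-\beta_{j+1}^2)^{1/2},\qquad c_n=2^{-j/2}\gamma_j\quad(2^j\le n<2^{j+1}),
$$
and let $f(x)=\sum_{n\ge1}c_n\cos(2\pi\xi A^nx)$.

If the least integer $n>m/K$ lies in $[2^j,2^{j+1})$, then $\|f-f_{2^m}\|_2\le\beta_j\le\varepsilon_m$. Also $\sum2^{j/2}\beta_j=\infty$ by condensation, and $\beta_j\le\sum_{i\ge j}\gamma_i$. It follows that $\sum c_n=\sum2^{j/2}\gamma_j=\infty$.

Now $S_Nf=\sum b_n\cos(2\pi\xi A^nx)$, where $b_n\ge\sum_{i<N/2}c_i$ for $N/2<n\le N$. Hence $\|S_Nf\|_2/\sqrt N\to\infty$. Since $\rho_0=1$, Lemma \ref{lem:moment} and Fatou's lemma give $\|S_Nf\|_{L^4[0,1)^d}\le C\|S_Nf\|_2$. By the Paley-Zygmund inequality, $|S_Nf|\ge\|S_Nf\|_2/2$ on a subset of $[0,1)^d$ whose measure is bounded below. This rules out tightness.
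\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
In both cases $A$ is invertible and satisfies \eqref{dio}, and $\xi+\xi'A^l$ lies in $V$ only if it is zero. The classes $\mathcal O$ of Section 5 are therefore the sets $\{\xi A^l\mid l\in\Z\}\cap\Z^d$. Rearranging the absolutely convergent series \eqref{varconst} gives
\begin{equation}\label{orbit}
\sigma^2(f)=\sum_{\mathcal O}\Bigl|\sum_{\xi\in\mathcal O}\widehat f(\xi)\Bigr|^2 .
\end{equation}
List each class as $\{\xi_i\}$ in order of increasing exponent. Here $i$ runs through an interval of integers, chosen so that $\xi_0$ has least norm in the class. Thus $\xi_i\in\mathcal L_l$ means that $\xi_{i+1}=\xi_iA^l$.

Functions $g_l$ as in the theorem have disjoint spectra, and so do the periodic functions $g_l\circ A^l$. Giving the $g_l$ is the same as giving the function $G=\sum\widehat g_l\in\ell^2(\Z^d\setminus\{0\})$, subject to two conditions: $G(-\xi)=\overline{G(\xi)}$, and $G$ vanishes at the last element of any class which has one. In these terms \eqref{cob} reads
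\begin{equation}\label{difference}
\widehat f(\xi_i)=G(\xi_{i-1})-G(\xi_i),
\end{equation}
where $G(\xi_{i-1})=0$ if $\xi_i$ is the first element of its class. If \eqref{difference} holds, each inner sum in \eqref{orbit} telescopes to zero.

For the converse, define $G_f$, linearly in $f$, by
$$
G_f(\xi_i)=\sum_{j>i}\widehat f(\xi_j)\quad(i\ge0),\qquad G_f(\xi_i)=-\sum_{j\le i}\widehat f(\xi_j)\quad(i<0).
$$
Let $f$ be a polynomial of degree at most $a$. If a class meets the spectrum of $f$, then $\|\xi_0\|\le a$. By Lemma \ref{lem:gap}~(c), $\widehat f(\xi_i)$ vanishes for $|i|\ge M_a$, and hence so does $G_f(\xi_i)$. Therefore
$$
\|G_f\|_{\ell^2}^2\le2M_a[f]^2\le2M_a^2\|f\|_2^2 .
$$
By \eqref{decomp}, $G_f\in\ell^2$ for every $f\in\mathcal F_1$. If $\sigma^2(f)=0$, then \eqref{orbit} shows that $G_f(\xi_i)=\sum_{j>i}\widehat f(\xi_j)$ for all $i$. So $G_f$ satisfies the two conditions above and \eqref{difference}.

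For the example, put $b=2+\sqrt2$ and
$$
A=\begin{pmatrix}2&-2\\0&b\end{pmatrix},\qquad\text{so that}\qquad
A^j=\begin{pmatrix}2^j&\sqrt2\,(2^j-b^j)\\0&b^j\end{pmatrix}\quad(j\in\Z).
$$
The squares of the entries of $A^{-1}$ have sum $1/4+2/b^2<1$, so $A$ expands the Euclidean norm. Write $b^j=u_j+v_j\sqrt2$ with $u_j,v_j\in\Q$. For $j\ne0$ we have $v_j\ne0$, and we put $t_j=(u_j-2^j)/v_j$. A rational vector $(y,z)$ satisfies $(y,z)A^j\in\Q^2$ if and only if $z=t_jy$.

For $n\ge1$, both $\eta_n=(v_n,u_n-2^n)$ and $\eta_nA^n$ are therefore non-zero integer vectors. Let $n$ run through an infinite set so sparse that all the vectors $\pm\eta_n$, $\pm\eta_nA^n$ are distinct. Put
$$
f(x)=\sum_nc_n\bigl(\cos(2\pi\eta_nA^nx)-\cos(2\pi\eta_nx)\bigr),
$$
with $c_n>0$ decreasing so fast that $f$ is real analytic. By \eqref{orbit}, $\sigma^2(f)=0$.

Suppose that $f=\sum_{l=1}^L(g_l\circ A^l-g_l)$ almost everywhere on $\R^2$, with locally square integrable periodic $g_l$. Multiply by $e(-\eta x)$ and take mean values over large squares. This gives
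\begin{equation}\label{bohr}
\widehat f(\eta)=\sum_{l=1}^L\bigl(\widehat g_l(\eta A^{-l})-\widehat g_l(\eta)\bigr)\qquad(\eta\in\widehat\R^2),
\end{equation}
where Fourier coefficients are taken to be zero off $\Z^2$. The numbers $t_j$ are rational, and $t_n\to\sqrt2$ as $n\to\infty$. So for large $n$ we have $\eta_nA^j\notin\Z^2$ whenever $0<|j|\le L$. For such an $n$ in our set, sum \eqref{bohr} over $\eta=\eta_nA^j$, $0\le j\le L$. The left side gives $\widehat f(\eta_n)=-c_n/2$. The right side gives $\sum_l(\widehat g_l(\eta_n)-\widehat g_l(\eta_n))=0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{billingsley} P. Billingsley, \emph{Convergence of probability measures}, 2nd ed., Wiley, 1999.

\bibitem{BL} M. Bownik and J. Lemvig, \emph{Wavelets for non-expanding dilations and the lattice counting estimate}, arXiv:1601.07114.

\bibitem{CL} J.-P. Conze and S. Le Borgne, \emph{Limit law for some modified ergodic sums}, arXiv:1001.4862.

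\bibitem{DMP} J. Dedecker, F. Merlev\`ede and F. P\`ene, \emph{Rates in the strong invariance principle for ergodic automorphisms of the torus}, arXiv:1206.4336.

\bibitem{fan} A.-H. Fan, \emph{\'Equir\'epartition des orbites d'un endomorphisme de $\R^d$}, C. R. Acad. Sci. Paris S\'er. I \textbf{313} (1991), 735--738.

\bibitem{fortet} R. Fortet, \emph{Sur une suite \'egalement r\'epartie}, Studia Math. \textbf{9} (1940), 54--69.

\bibitem{F1} K. Fukuyama, \emph{The central limit theorem for Riesz-Raikov sums}, Probab. Theory Related Fields \textbf{100} (1994), 57--75.

\bibitem{F2} K. Fukuyama, \emph{The central limit theorem for Riesz-Raikov sums II}, arXiv:1812.03269.

\bibitem{FK} K. Fukuyama and N. Kuri, \emph{The central limit theorem for complex Riesz-Raikov sums}, C. R. Math. Acad. Sci. Paris \textbf{353} (2015), 749--753.

\bibitem{kac} M. Kac, \emph{On the distribution of values of sums of the type $\sum f(2^kt)$}, Ann. of Math. \textbf{47} (1946), 33--49.

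\bibitem{katznelson} Y. Katznelson, \emph{Ergodic automorphisms of $T^n$ are Bernoulli shifts}, Israel J. Math. \textbf{10} (1971), 186--195.

\bibitem{leborgne} S. Le Borgne, \emph{Limit theorems for non-hyperbolic automorphisms of the torus}, Israel J. Math. \textbf{109} (1999), 61--73.

\bibitem{leonov} V. P. Leonov, \emph{On the central limit theorem for ergodic endomorphisms of compact commutative groups}, Dokl. Akad. Nauk SSSR (1960).

\bibitem{lesigne} E. Lesigne, \emph{Loi des grands nombres pour des sommes de Riesz-Raikov multidimensionnelles}, Compositio Math. \textbf{110} (1998), 39--49.

\bibitem{lobbe} T. L\"obbe, \emph{Limit theorems for multivariate lacunary systems}, arXiv:1408.2202.

\bibitem{MW} M. Maxwell and M. Woodroofe, \emph{Central limit theorems for additive functionals of Markov chains}, Ann. Probab. \textbf{28} (2000), 713--724.

\bibitem{mcleish} D. L. McLeish, \emph{Dependent central limit theorems and invariance principles}, Ann. Probab. \textbf{2} (1974), 620--628.

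\bibitem{PU} M. Peligrad and S. Utev, \emph{A new maximal inequality and invariance principle for stationary sequences}, Ann. Probab. \textbf{33} (2005), 798--815.

\bibitem{petit} B. Petit, \emph{Le th\'eor\`eme limite central pour des sommes de Riesz-Raikov}, Probab. Theory Related Fields \textbf{93} (1992), 407--438.

\bibitem{rudin} W. Rudin, \emph{Functional analysis}, 2nd ed., McGraw-Hill, 1991.

\bibitem{SZ} R. Salem and A. Zygmund, \emph{On lacunary trigonometric series}, Proc. Nat. Acad. Sci. U.S.A. \textbf{33} (1947), 333--338.

\bibitem{siegel} C. L. Siegel, \emph{A mean value theorem in geometry of numbers}, Ann. of Math. \textbf{46} (1945), 340--347.

\end{thebibliography}

\end{document}
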